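\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,times}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\newcommand{\oo}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\Na}{\nabla}
\newcommand{\pbp}{\sqrt{-1}\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\un}{\underline}

\title{A short proof of the $L^p$ scalar curvature estimate\\ and the extension of Calabi flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Zhang and Zheng proved that a K\"ahler metric in a fixed class is uniformly equivalent to a background metric when its entropy and the $L^p$ norm of its scalar curvature are bounded, where $p$ exceeds the complex dimension. They deduced extension and convergence theorems for the Calabi flow. We give a short proof of these results. One auxiliary Monge-Amp\`ere potential yields the $C^0$ estimate and also removes the scalar curvature from the Laplacian estimate. The proof uses no Sobolev inequality for the unknown metric, no gradient estimate for the potential, and no Moser iteration.
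\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $(M,\oo_g)$ is a compact connected K\"ahler manifold of complex dimension $n\geq2$, and $\cH$ is the space of smooth functions $\vp$ with $\oo_\vp=\oo_g+\pbp\vp>0$. To look for canonical metrics in $[\oo_g]$, Calabi \cite{Cal} proposed the flow
\begin{equation}\label{eq:flow}
\frac{\partial\vp}{\partial t}=R(\oo_\vp)-\un R,
\end{equation}
where $R$ is the scalar curvature and $\un R$ is its mean value.

Chen-He \cite{CH1} proved short time existence for \eqref{eq:flow} and showed that the flow continues while the Ricci curvature is bounded. The estimates of Chen-Cheng \cite{CC1,CC2} reduced this condition to a bound on the scalar curvature. Lu-Seyyedali \cite{LS} extended those estimates to scalar curvature in $L^p$ with $p$ large, and Li-Zhang-Zheng \cite{LZZ} reached the range $p>n$. Later extension criteria involve space-time integrals of the scalar curvature \cite{LZ} or, on surfaces, the Sobolev constant \cite{LWZ2}. The preprint \cite{OAI} announces a finite time singularity on $\mathbb{CP}^{10}$, which would show that some such condition is necessary.

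The purpose of this paper is to give a simpler proof of the three theorems of \cite{LZZ}. The main one is the following a priori estimate.

\begin{theo}[\cite{LZZ}]\label{theo:1}
Let $p>n$, let $f$ be a smooth function and let $\eta$ be a smooth real $(1,1)$ form. Suppose that $\vp\in\cH$ and $F$ satisfy
\begin{equation}\label{eq:system}
\oo_\vp^n=e^F\oo_g^n,\qquad \sup_M\vp=0,\qquad \Delta_\vp F=-f+\tr_\vp\eta.
\end{equation}
Then
\[
C^{-1}\oo_g\leq\oo_\vp\leq C\oo_g,\qquad
\|F\|_{W^{2,p}(\oo_g)}+\|\vp\|_{C^{2,\beta}(\oo_g)}\leq C.
\]
The constants $C$ and $\beta\in(0,1)$ depend only on $n,p,\oo_g$ and upper bounds for $\int_MF\,\oo_\vp^n$, $\max_M|\eta|_{\oo_g}$ and $\|f\|_{L^p(\oo_\vp)}$.
\end{theo}

When $\eta=\Ric(\oo_g)$, the function $f$ is the scalar curvature of $\oo_\vp$. This leads to an extension criterion.

\begin{theo}[\cite{LZZ}]\label{theo:2}
Let $\vp(t)$ solve \eqref{eq:flow} on a finite interval $[0,T)$. If $\|R(\oo_{\vp(t)})\|_{L^p(\oo_{\vp(t)})}$ is bounded on $[0,T)$ for some $p>n$, then the solution continues smoothly beyond $T$.
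\end{theo}

For the convergence theorem, fix a real extremal vector field $V$ of $[\oo_g]$ in the sense of Futaki-Mabuchi \cite{FM}, and take $\oo_g$ to be $JV$-invariant. Put $X=V-\sqrt{-1}JV$, and let $\cH_X\subset\cH$ consist of the $JV$-invariant potentials. The modified Calabi flow is the pullback of \eqref{eq:flow} by the flow of $-V$.

\begin{theo}[\cite{LZZ}]\label{theo:3}
Suppose that $[\oo_g]$ contains an extremal metric, or that the modified $K$-energy is proper in the sense recalled in Section \ref{sec:conv}. Consider a Calabi flow with initial potential in $\cH_X$ whose scalar curvature is bounded in $L^p$, for some $p>n$, on its maximal time interval. Then the modified flow is defined for all $t\geq0$, and it converges to an extremal metric at an exponential rate in every $C^k$ norm.
\end{theo}

The proof of Theorem \ref{theo:1} in \cite{LZZ} takes the $C^0$ estimate from \cite{LS}. It then relies on the uniform Sobolev inequality for $\oo_\vp$ of Guo-Phong-Song-Sturm \cite{GPSS} and Guedj-T\^o \cite{GT}, and runs two Moser iterations, one for $|\Na\vp|$ and one for $n+\Delta_g\vp$. We keep one feature of that proof, which it draws from Chen-He \cite{CH2}: the Laplacian is bounded after $\Na F$ has been controlled in a space better than $L^{2n}$. Our argument has four steps.

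\begin{enumerate}
\item We solve one auxiliary Monge-Amp\`ere equation. The device is due to Chen-Cheng \cite{CC1}, and Lu-Seyyedali \cite{LS} used a second such equation to absorb $f$. We put $|\vp|$ into the density as well. The classical maximum principle then bounds $|F|$ and $|\vp|$ together in terms of the auxiliary potential $\psi$.

\item We insert the same $\psi$ into the weight of Chen-Cheng's integral Laplacian estimate. Then $f$ drops out, and one integration by parts bounds $n+\Delta_g\vp$ in every $L^q$. This is the step that makes the Sobolev inequality for $\oo_\vp$ unnecessary. Quasi-plurisubharmonic weights are familiar from Laplacian estimates for singular equations, see P\u aun \cite{Paun}.

\item We combine Chen-Cheng's Bochner formula for $e^{F/2}|\Na F|_\vp^2$ with a divergence identity, in the manner of the integral Bernstein method \cite{Lions} and of the usual proof of the Gagliardo-Nirenberg inequality. This bounds $\Na F$ in $L^{2p}$. The exponent is smaller than the one reached in \cite{LZZ}, but it exceeds $2n$.

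\item At this point $n+\Delta_g\vp$ satisfies a level set inequality for the \emph{background} metric, and the truncation argument of De Giorgi and Stampacchia \cite{Sta} bounds it.
\end{enumerate}

Li-Wang-Zheng \cite{LWZ3} recently proved a global $C^{2,\alpha}$ estimate for the Monge-Amp\`ere equation with $F\in C^\alpha$. We do not use it, and a H\"older bound for $F$ is not available here until the four steps are complete.

The deduction of Theorems \ref{theo:2} and \ref{theo:3} follows the outline of \cite{LZZ} with two shortcuts. The Schauder estimate replaces the construction of flows from $C^{2,\beta}$ data. Also, the distance contraction property is applied at the start, so no gauge has to be fixed.

Section 2 contains the four estimates, and Section 3 derives the theorems from them.

\section{Estimates}

\subsection{Notation and classical results}

In this section $(F,\vp)$ is as in Theorem \ref{theo:1}. The letter $C$ denotes a constant depending only on the data listed there, and a subscript records any further dependence. For real functions we write $\Delta_\vp a=g_\vp^{i\bar j}a_{i\bar j}$ and $\langle\Na a,\Na b\rangle_\vp=\operatorname{Re}(g_\vp^{i\bar j}a_ib_{\bar j})$, and similarly for $g$. Set
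\[
v=\tr_g\oo_\vp=n+\Delta_g\vp,\qquad \tau=\tr_\vp\oo_g=n-\Delta_\vp\vp,\qquad r=\frac{n+p}2\in(n,p).
\]
Diagonalizing $\oo_\vp$ with respect to $\oo_g$ gives
\begin{equation}\label{eq:alg}
|\Na a|_g^2\leq v|\Na a|_\vp^2,\qquad ne^{F/n}\leq v\leq e^F\tau^{n-1},\qquad \tau\leq e^{-F}v^{n-1}.
\end{equation}
We use the following classical results.

\begin{itemize}
\item (Yau \cite{Yau}) Every smooth positive volume form of mass $\int_M\oo_g^n$ equals $\oo_\psi^n$ for some $\psi\in\cH$.
\item (Tian \cite{Tian}) There are $\alpha,C>0$, depending only on $g$, such that
\begin{equation}\label{eq:alpha}
\int_Me^{-\alpha\psi}\,\oo_g^n\leq C\qquad\text{for all }\psi\in\cH\text{ with }\sup_M\psi=0.
\end{equation}
\item (Ko\l odziej \cite{Kol}) For such $\psi$ and any $s>1$, the norm $\|\psi\|_{C^0}$ is bounded in terms of $g$, $s$ and $\|\oo_\psi^n/\oo_g^n\|_{L^s(\oo_g)}$.
\item (Aubin \cite{Au}, Yau \cite{Yau}) There is $B>0$, depending only on $g$, such that
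\begin{equation}\label{eq:AY}
\Delta_\vp\log v\geq\frac{\Delta_gF}{v}-B\tau.
\end{equation}
\end{itemize}

\subsection{Estimates of $\|F\|_{C^0}$ and $\|\vp\|_{C^0}$}

Fix $\lambda\geq2$, depending only on $\max_M|\eta|_{\oo_g}$, with $\pm\eta\leq(\lambda-2)\oo_g$.

\begin{lem}\label{lem:C0}
There is $\psi\in\cH$ such that $\|F\|_{C^0}+\|\vp\|_{C^0}+\|\psi\|_{C^0}\leq C$ and
\begin{equation}\label{eq:barrier}
\Delta_\vp(F+\lambda\vp-\psi)\leq C-\tau.
\end{equation}
\end{lem}

\begin{proof}
Define $\psi\in\cH$ by
\[
\oo_\psi^n=D\,\oo_\vp^n,\qquad \sup_M\psi=0,\qquad
D=c\Big(\sqrt{1+F^2}+(1+f^2)^{r/2}-\vp e^{-F}\Big),
\]
where the constant $c$ normalizes the mass. Since $\vp\leq0$, the bracket is at least $1$. Its integral against $\oo_\vp^n$ is bounded: use $|F|e^F\leq Fe^F+2/e$ for the first term, $r<p$ for the second, and \eqref{eq:alpha} for the third. Hence $C^{-1}\leq c\leq1$.

Let $0<\epsilon\leq1$. The arithmetic-geometric mean inequality gives $\Delta_\vp\psi\geq nD^{1/n}-\tau$. Because $r>n$, we have $|f|\leq CD^{1/r}\leq\epsilon D^{1/n}+C_\epsilon$. So, for either choice of sign,
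\begin{equation}\label{eq:max}
\Delta_\vp(\pm F+\epsilon\psi-\lambda\vp)\geq\tau+\epsilon D^{1/n}-C_\epsilon.
\end{equation}
The case $\epsilon=1$ with the minus sign implies \eqref{eq:barrier}.

At a maximum point of $\pm F+\epsilon\psi-\lambda\vp$, inequality \eqref{eq:max} gives $D\leq C_\epsilon$. At that point the first term of $D$ bounds $|F|$, and then the last term bounds $|\vp|$. As $\psi\leq0$, the maximum is at most $C_\epsilon$. Taking both signs, we find
\begin{equation}\label{eq:pointwise}
|F|+\lambda|\vp|\leq C_\epsilon+\epsilon|\psi|\qquad\text{on }M.
\end{equation}

Since $\epsilon$ can be arbitrarily small, \eqref{eq:alpha} and \eqref{eq:pointwise} bound $e^{|F|}$ and $\vp$ in $L^q(\oo_g)$ for every finite $q$. Now
\[
\frac{\oo_\psi^n}{\oo_g^n}=De^F\leq C\Big(e^{2|F|}+(|f|^pe^F)^{r/p}\,e^{|F|}+|\vp|\Big),
\]
and $(|f|^pe^F)^{r/p}$ is bounded in $L^{p/r}(\oo_g)$. By H\"older's inequality, $De^F$ is bounded in $L^s(\oo_g)$ for any fixed $s\in(1,p/r)$. Ko\l odziej's theorem bounds $\psi$, and \eqref{eq:pointwise} then bounds $F$ and $\vp$.
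\end{proof}

From now on the measures $\oo_g^n$ and $\oo_\vp^n$ are uniformly comparable, and $v\geq C^{-1}$.

\subsection{Estimates of $\|n+\Delta_g\vp\|_{L^q}$}

The next proof uses the equation for $F$ only through Lemma \ref{lem:C0}.

\begin{lem}\label{lem:Lq}
For every finite $q\geq1$ we have $\|v\|_{L^q}+\|\tau\|_{L^q}\leq C_q$.
\end{lem}

\begin{proof}
We may assume $q\geq B+1$. Put
\[
\Phi=F+\lambda\vp-\psi,\qquad U=\log v-q\Phi,\qquad \Psi=q\Phi-F.
\]
Since $\Delta_g\vp\leq v$ and $\Delta_g\psi\geq-n$, we have $\Delta_g\Psi\leq(q-1)\Delta_gF+C_qv$. Thus \eqref{eq:AY} and \eqref{eq:barrier} give
\begin{equation}\label{eq:U}
\Delta_\vp U\geq\frac{\Delta_g\Psi}{(q-1)v}+\tau-C_q.
\end{equation}
The function $\Psi$ is chosen so that $v^{-1}e^{qU}\oo_\vp^n=e^{(q-1)U-\Psi}\oo_g^n$. Integrating by parts with respect to $g$, completing the square and using \eqref{eq:alg}, we get
\begin{align*}
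\int_M\frac{e^{qU}}v\Delta_g\Psi\,\oo_\vp^n
&=\int_M\frac{e^{qU}}v\Big(|\Na\Psi|_g^2-(q-1)\langle\Na U,\Na\Psi\rangle_g\Big)\oo_\vp^n\\
&\geq-\frac{(q-1)^2}4\int_Me^{qU}|\Na U|_\vp^2\,\oo_\vp^n.
\end{align*}
Integrating \eqref{eq:U} against $e^{qU}\oo_\vp^n$ therefore yields
\[
\int_Me^{qU}(\tau-C_q)\,\oo_\vp^n\leq\Big(\frac{q-1}4-q\Big)\int_Me^{qU}|\Na U|_\vp^2\,\oo_\vp^n\leq0.
\]
Here $\Phi$ is bounded, and $\tau\geq C^{-1}v^{1/(n-1)}$ by \eqref{eq:alg}. Hence
\[
\int_Mv^{q+\frac1{n-1}}\,\oo_\vp^n\leq C_q\int_Mv^q\,\oo_\vp^n,
\]
and H\"older's inequality bounds $\|v\|_{L^q}$. The bounds for $\tau$ follow from $\tau\leq Cv^{n-1}$.
\end{proof}

\subsection{Estimates of $\|\Na F\|_{L^{2p}}$}

\begin{lem}\label{lem:grad}
We have $\int_M|\Na F|_\vp^{2p}\,\oo_\vp^n\leq C$.
\end{lem}

\begin{proof}
In this proof all norms, derivatives and integrals refer to $\oo_\vp$, and $\Div(a\Na b)=a\Delta b+\langle\Na a,\Na b\rangle$. Put
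\[
h=\Delta F,\qquad H=1+|f|+\tau,\qquad w=1+e^{F/2}|\Na F|^2,\qquad Y=e^{F/2}\Na F.
\]
Then $|h|\leq CH$ and $|Y|\leq Cw^{1/2}$, and $\|H\|_{L^p}\leq C$ by Lemma \ref{lem:Lq}.

We first recall the computation of \cite[Section 4]{CC1}. If $R_{i\bar j}$ denotes the Ricci tensor of $g$, then that of $\oo_\vp$ is $R_{i\bar j}-F_{i\bar j}$. In normal coordinates for $\oo_\vp$, with summation over $i$ and $j$,
\begin{align*}
\Delta|\Na F|^2&=|F_{ij}|^2+|F_{i\bar j}|^2+2\langle\Na h,\Na F\rangle+(R_{i\bar j}-F_{i\bar j})F_{\bar i}F_j,\\
\langle\Na F,\Na|\Na F|^2\rangle&=\operatorname{Re}(F_{ij}F_{\bar i}F_{\bar j})+F_{i\bar j}F_{\bar i}F_j.
\end{align*}
The quantity $e^{-F/2}\Delta w$ is the sum of these two expressions and $\frac12h|\Na F|^2+\frac14|\Na F|^4$. The terms $F_{i\bar j}F_{\bar i}F_j$ cancel, leaving
\[
e^{-F/2}\Delta w=\big|F_{ij}+\tfrac12F_iF_j\big|^2+|F_{i\bar j}|^2+2\langle\Na h,\Na F\rangle+R_{i\bar j}F_{\bar i}F_j+\tfrac12h|\Na F|^2.
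\]
Since $R_{i\bar j}F_{\bar i}F_j\geq-C\tau|\Na F|^2$, we obtain
\begin{equation}\label{eq:bochner}
\Delta w\geq2\langle\Na h,Y\rangle-CHw.
\end{equation}
We also have, for any real $m$,
\begin{equation}\label{eq:div}
\Div(w^mY)=w^m\Big(\frac{w-1}2+e^{F/2}h\Big)+mw^{m-1}\langle\Na w,Y\rangle.
\end{equation}

Now set
\[
P=\int_Mw^p,\qquad E=\int_Mw^{p-3}|\Na w|^2,\qquad Z=\int_M(Hw^{p-1}+H^2w^{p-2}).
\]
Integrate \eqref{eq:bochner} against $w^{p-2}$. By \eqref{eq:div} with $m=p-2$,
\[
(p-2)E\leq2\int_Mh\Div(w^{p-2}Y)+CZ\leq CZ+C\int_MHw^{p-\frac52}|\Na w|\leq CZ+C\sqrt{ZE}.
\]
As $p>n\geq2$, this gives $E\leq CZ$. Next, integrate \eqref{eq:div} with $m=p-1$. The left side integrates to zero, so
\[
P\leq CZ+C\int_Mw^{p-\frac32}|\Na w|\leq CZ+C\sqrt{PE}.
\]
Therefore $P\leq CZ$. H\"older's inequality gives $Z\leq\|H\|_{L^p}P^{1-1/p}+\|H\|_{L^p}^2P^{1-2/p}$, and so $P\leq C$.
\end{proof}

\subsection{Estimates of $\|n+\Delta_g\vp\|_{C^0}$}

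\begin{lem}\label{lem:C2}
We have $v\leq C$.
\end{lem}

\begin{proof}
By \eqref{eq:AY}, $\Delta_\vp v\geq v\Delta_\vp\log v\geq\Delta_gF-Bv\tau$. For $k\geq2n$ let
\[
A_k=\{v>k\},\qquad \mu(k)=\int_{A_k}\oo_g^n,\qquad z=(v^2-k^2)_+.
\]
Integrate the differential inequality against $z\,\oo_\vp^n=ze^F\oo_g^n$. After integrating each Laplacian by parts in its own metric, we have
\[
2\int_{A_k}v|\Na v|_\vp^2\,\oo_\vp^n\leq\int_{A_k}\Big(2v\langle\Na v,\Na F\rangle_g+z|\Na F|_g^2+Bzv\tau\Big)\oo_\vp^n.
\]
Using \eqref{eq:alg}, $z\leq v^2$ and $2v\langle\Na v,\Na F\rangle_g\leq|\Na v|_g^2+v^2|\Na F|_g^2$, we deduce
\begin{equation}\label{eq:level}
\int_{A_k}|\Na v|_g^2\,\oo_\vp^n\leq\int_{A_k}v^3\big(2|\Na F|_\vp^2+B\tau\big)\,\oo_\vp^n\leq C\mu(k)^{1-\frac1r}.
\end{equation}
The last step holds because $r<p$, so Lemmas \ref{lem:Lq} and \ref{lem:grad} bound the integrand in $L^r$.

Since $\int_Mv\,\oo_g^n=n\int_M\oo_g^n$, the function $(v-k)_+$ vanishes on at least half of the volume of $(M,g)$. The Sobolev-Poincar\'e inequality of $g$ then bounds its $L^{2n/(2n-1)}$ norm by $C\int_{A_k}|\Na v|_g\,\oo_g^n$. With H\"older's inequality and \eqref{eq:level}, this gives
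\[
y(k):=\int_M(v-k)_+\,\oo_g^n\leq C\mu(k)^{\frac1{2n}}\int_{A_k}|\Na v|_g\,\oo_g^n\leq C\mu(k)^{1+\delta},
\qquad\delta=\frac1{2n}-\frac1{2r}>0.
\]
The function $y$ is Lipschitz, and $y'=-\mu$ almost everywhere. Hence $\big(y^{\delta/(1+\delta)}\big)'\leq-C^{-1}$ almost everywhere on $\{y>0\}$. As $y(2n)\leq C$, the function $y$ vanishes at some $k\leq C$.
\end{proof}

\section{Proof of main theorems}

\subsection{Proof of Theorem \ref{theo:1}}

Lemma \ref{lem:C2} and \eqref{eq:alg} bound both $v$ and $\tau$, so $C^{-1}\oo_g\leq\oo_\vp\leq C\oo_g$. Lemma \ref{lem:grad} now bounds $F$ in $W^{1,2p}(\oo_g)$, and hence in $C^{1-n/p}$ by Morrey's embedding.

We recall the Evans-Krylov type estimate of Y. Wang \cite{Wang}. Let $u$ be a smooth plurisubharmonic function on the unit ball with $\det(u_{i\bar j})=a$. Suppose that $|u|$, $\Delta u$, $1/a$ and $\|a\|_{C^\gamma}$ are at most $\Lambda$. Then $\|u\|_{C^{2,\beta}(B_{1/2})}\leq C$, where $\beta\in(0,1)$ and $C$ depend only on $n,\gamma,\Lambda$.

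Applied to local potentials of $\oo_\vp$, this gives $\|\vp\|_{C^{2,\beta}}\leq C$. The equation for $F$ in \eqref{eq:system} is then uniformly elliptic, with $C^\beta$ coefficients and right side bounded in $L^p$. The linear estimate \cite[Theorem 9.11]{GiTr} gives $\|F\|_{W^{2,p}}\leq C$. \qed

\subsection{Proof of Theorem \ref{theo:2}}

We treat the Calabi flow and the modified flow together. Let $\theta_X$ be the real function with $X=g^{i\bar j}(\theta_X)_{\bar j}\partial_i$ and $\int_M\theta_X\oo_g^n=0$. For $\vp\in\cH_X$, the mean zero potential of $X$ with respect to $\oo_\vp$ is $\theta_X(\vp)=\theta_X+X(\vp)$. It satisfies $|\theta_X(\vp)|\leq\max_M|\theta_X|$, because $X$ vanishes at its extrema. The modified flow is
\begin{equation}\label{eq:mod}
\frac{\partial\vp}{\partial t}=R(\oo_\vp)-\un R-\theta_X(\vp).
\end{equation}
We also allow $X=0$, in which case $\cH_X=\cH$ and \eqref{eq:mod} is \eqref{eq:flow}. The flow preserves
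\[
I(\vp)=\sum_{k=0}^n\int_M\vp\,\oo_g^k\wedge\oo_\vp^{n-k},
\]
so we always normalize $I(\vp)=0$. The modified $K$-energy is determined by $\cK_X(0)=0$ and
\[
d\cK_X(\xi)=-\int_M\xi\,\big(R(\oo_\vp)-\un R-\theta_X(\vp)\big)\,\oo_\vp^n.
\]
It is non-increasing along \eqref{eq:mod}. Finally, let $d_2$ be the length distance on $\cH$ for the norm $\|\xi\|_{L^2(\oo_\vp)}$. Darvas \cite[Theorem 3]{Dar} proved that
\begin{equation}\label{eq:darvas}
\int_M(\vp_1-\vp_2)^2\,\oo_{\vp_1}^n\leq C\,d_2(\vp_1,\vp_2)^2\qquad\text{for all }\vp_1,\vp_2\in\cH.
\end{equation}

\begin{lem}\label{lem:flow}
Let $\vp(t)\in\cH_X$ solve \eqref{eq:mod} on $[0,T)$, where $T\leq\infty$. Suppose that $d_2(0,\vp(t))$ and $\|R(\oo_{\vp(t)})\|_{L^p(\oo_{\vp(t)})}$ are bounded, with $p>n$. Then $\oo_{\vp(t)}\geq C^{-1}\oo_g$ and $\|\vp(t)\|_{C^k}\leq C_k$ for every $k$, with constants independent of $t$.
\end{lem}

\begin{proof}
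\emph{Step 1: The entropy.} Let $m=\sup_M\vp$. The normalization gives $m\geq0$. By \eqref{eq:alpha} the mean of $m-\vp$ is bounded, so \eqref{eq:darvas} gives $m\leq C$. Write $F=\log(\oo_\vp^n/\oo_g^n)$. Integrating $d\cK_X$ along the path $s\vp$, we obtain
\[
\cK_X(\vp)=\int_MF\,\oo_\vp^n+\int_0^1\!\!\int_M\vp\,\big(\un R+\theta_X(s\vp)-\tr_{s\vp}\Ric(\oo_g)\big)\,\oo_{s\vp}^n\,ds.
\]
Since $|\vp|\leq2m-\vp$ and $I(\vp)=0$, the absolute value of the last term is at most
\[
C\sum_{k=0}^n\int_M|\vp|\,\oo_g^k\wedge\oo_\vp^{n-k}\leq Cm\leq C.
\]
The monotonicity of $\cK_X$ now gives $\int_MF\,\oo_\vp^n\leq C$. Theorem \ref{theo:1}, applied to $\vp-m$, shows that $\oo_\vp\geq C^{-1}\oo_g$ and $\|\vp\|_{C^{2,\beta}}\leq C$.

\emph{Step 2: Higher derivatives.} By \eqref{eq:mod}, $\|\vp(t)-\vp(s)\|_{L^1}\leq C|t-s|$. Interpolation with the $C^{2,\beta}$ bound shows that $t\mapsto\vp(t)$ is uniformly H\"older continuous into $C^2$. So, for some $\gamma\in(0,1)$, the tensors $\vp,\Na\vp,\Na^2\vp$ are bounded in the norm $|\cdot|_\gamma$ of the parabolic space $C^{\gamma,\gamma/4}$. In terms of covariant derivatives of $g$, equation \eqref{eq:mod} reads
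\begin{equation}\label{eq:quasi}
\partial_t\vp+g_\vp^{i\bar j}g_\vp^{k\bar l}\vp_{k\bar li\bar j}
=g_\vp^{i\bar j}g_\vp^{k\bar b}g_\vp^{a\bar l}\vp_{k\bar li}\vp_{a\bar b\bar j}+\tr_\vp\Ric(\oo_g)-\un R-\theta_X(\vp).
\end{equation}
The left side is a uniformly parabolic operator whose coefficients are bounded in $|\cdot|_\gamma$.

For $\min\{1,T/2\}\leq T'<T$, let $N=1+\|\vp\|_{C^{4+\gamma,1+\gamma/4}(M\times[0,T'])}$. The parabolic Schauder estimate \cite{Sol} bounds this norm by a constant times the sum of $\sup|\vp|$, $\|\vp(0)\|_{C^{4,\gamma}}$ and the $|\cdot|_\gamma$ norm of the right side of \eqref{eq:quasi}. The estimate is local in time, so the constant does not depend on $T'$. Interpolating between $|\Na^2\vp|_\gamma\leq C$ and $|\Na^4\vp|_\gamma\leq CN$, we have
\[
\sup|\Na^3\vp|\leq CN^{\frac{1-\gamma}2},\qquad|\Na^3\vp|_\gamma\leq CN^{\frac12}.
\]
Thus $N\leq CN^{1-\gamma/2}$, and so $N\leq C$. Differentiating \eqref{eq:quasi} and applying the Schauder estimate repeatedly bounds all higher derivatives.
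\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:2}]
Since $p>2$, the speed $\|R-\un R\|_{L^2(\oo_\vp)}$ of the flow is bounded. Hence $d_2(\vp(0),\vp(t))\leq CT$, and Lemma \ref{lem:flow} applies with $X=0$. In particular $\partial_t\vp$ is bounded in every $C^k$, so $\vp(t)$ converges smoothly to an element of $\cH$ as $t\to T$. The short time existence theorem of \cite{CH1}, started from this limit, continues the flow.
\end{proof}

\subsection{Proof of Theorem \ref{theo:3}}\label{sec:conv}

Let $G$ be the identity component of the group of automorphisms commuting with the flow of $V$. Let $d_{1,G}$ be the $L^1$ length distance on normalized potentials, taken modulo $G$. Properness means that $\cK_X$ is bounded below on $\cH_X$ and that $\cK_X\geq c\,d_{1,G}(0,\cdot)-C$ on its normalized elements, for some $c>0$. By He \cite[Theorem 3.1]{He}, this is equivalent to the existence of an extremal metric with extremal field $V$. The extremal field is unique up to conjugation \cite{FM}. So under either hypothesis, \eqref{eq:mod} has a stationary solution $\vp_e\in\cH_X$.

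\emph{Step 1: Uniform estimates.} By Theorem \ref{theo:2} the Calabi flow exists for all time, and by uniqueness it stays $JV$-invariant. Let $\vp(t)$ be the corresponding solution of \eqref{eq:mod}. Pullback does not change the $L^p$ norm of the scalar curvature.

The $d_2$ distance between two smooth Calabi flows is non-increasing, by Calabi-Chen \cite{CalC} and Streets \cite{St1,St2}; see also \cite{BDL}. Automorphisms act isometrically on normalized potentials, so the same is true of \eqref{eq:mod}. Therefore $d_2(\vp(t),\vp_e)$ is bounded, and Lemma \ref{lem:flow} applies on $[0,\infty)$.

\emph{Step 2: Convergence.} Put $u=\partial_t\vp$. The uniform estimates bound $\cK_X(\vp(t))$, so $\int_0^\infty\int_Mu^2\,\oo_\vp^n\,dt<\infty$. Along some sequence $t_j\to\infty$, the potentials $\vp(t_j)$ therefore converge smoothly to a stationary solution $\vp_\infty$, and $\oo_{\vp_\infty}$ is extremal. The distance $d_2(\vp(t),\vp_\infty)$ is non-increasing and tends to zero along $t_j$, so it tends to zero. By \eqref{eq:darvas} and the $C^k$ bounds, $\vp(t)\to\vp_\infty$ smoothly.

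\emph{Step 3: The rate.} We use the spectral gap argument of Huang-Zheng \cite[Section 3]{HZ}, as \cite{LZZ} does. With $\cD_t=\bar\partial\Na^{1,0}_{\vp(t)}$, the computation in \cite{HZ} gives
\begin{equation}\label{eq:decay}
\frac d{dt}\int_Mu^2\,\oo_\vp^n=-2\int_M|\cD_tu|_\vp^2\,\oo_\vp^n.
\end{equation}
Let $\theta_1,\dots,\theta_l$ be a basis of the kernel of $\cD_\infty$ on complex valued functions, and let $W_a=\Na^{1,0}_{\vp_\infty}\theta_a$. The holomorphic field $W_a$ has potential $\theta_a(\vp)=\theta_a+W_a(\vp-\vp_\infty)$ with respect to $\oo_\vp$. By \cite{Fut,FM}, the integral
\[
\int_M\big(R(\oo_\vp)-\un R-\theta_X(\vp)\big)\,\theta_a(\vp)\,\oo_\vp^n
\]
does not depend on $\vp$, and it vanishes at $\vp_\infty$. Thus $\int_Mu\,\theta_a(\vp(t))\,\oo_{\vp(t)}^n=0$ for all $a$ and $t$.

The operator $\cD_\infty$ has injective symbol. Hence, for $t=\infty$ and all real functions $\xi$,
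\[
\|\xi\|_{W^{2,2}}\leq C\|\cD_t\xi\|_{L^2}+C\sum_a\Big|\int_M\xi\,\theta_a(\vp(t))\,\oo_{\vp(t)}^n\Big|.
\]
Since $\vp(t)\to\vp_\infty$ smoothly, this inequality holds for all large $t$ after doubling $C$. Taking $\xi=u$ and using \eqref{eq:decay}, we see that $\|u\|_{L^2}$ decays exponentially. By interpolation with the uniform higher order bounds, so does every $C^k$ norm of $u$. Integrating $\partial_t\vp=u$ from $t$ to $\infty$ gives the exponential convergence of $\vp(t)$ to $\vp_\infty$. \qed

\end{document}
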